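\documentclass[12pt]{article}

\usepackage{a4}
\usepackage{cite}
\usepackage{booktabs}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\kdistinct}{\textsc{$k$-Distinct}}
\newcommand{\kpath}{\textsc{$k$-Path}}
\newcommand{\wpath}{\textsc{Weighted $k$-$(s,t)$-Path}}

\begin{document}

\title{Smaller automata for \kdistinct,\\ and a lower bound above $2^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \kdistinct\ language consists of the words of length $k$ over an alphabet of
size $n$ in which no letter is repeated.
The smallest nondeterministic automaton for this language was known to have size
at least $2^k$ [Ben-Basat, Gabizon, and Zehavi, 2016] and at most
$O^*(3.918^k)$ [Ben Basat, 2026], and it was open whether the base $2$ can be
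attained.
We show that it cannot: for $n\geq k^2$, every automaton has
$\Omega(2.058^k)$ states.
We also give an automaton of size $O^*(3.33^k)$.
The lower bound extends, with base $2.04$, to all $(\min,+)$ circuits that
compute the minimum weight of a simple $(s,t)$-path with $k$ internal vertices.
\end{abstract}

\section{Introduction}

In the \kdistinct\ problem, we are given integers $n\geq k\geq 1$, and we look
for a small nondeterministic finite automaton for the language $L(k,n)$ of all
words of length $k$ over $[n]=\{1,\ldots,n\}$ that have no repeated letter.
The size of an automaton is its number of states plus its number of transitions,
and the $O^*$ notation hides factors that are polynomial in $n$.
The problem was introduced by Ben-Basat, Gabizon, and Zehavi~\cite{BGZ}.
They showed that such an automaton yields algorithms for \kpath\ and for several
matching and packing problems, including their weighted versions.
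They gave an automaton of size $O^*(4^{k+o(k)})$, proved a lower bound of $2^k$,
and left the gap open.
Ben Basat~\cite{BenBasat} recently reduced the upper bound to $O^*(3.918^k)$.
To our knowledge, the base of the lower bound has not been improved.
Table~\ref{tab:results} lists these bounds.

The base $2$ is a natural target.
It is attained for \kpath\ by the algebraic algorithms of Koutis and
Williams~\cite{Koutis,Williams}, and Nederlof~\cite{Nederlof} attained it with a
deterministic algorithm that also handles weights.
In this paper we prove that automata cannot attain it.
For $n\geq k^2$, every automaton for $L(k,n)$ has $\Omega(2.058^k)$ states
(Theorem~\ref{thm:lower}).
We also show that there is an automaton of size $O^*(3.33^k)$
(Theorem~\ref{thm:upper}).
Both results also hold for the variant of the language that contains the
repetition-free words of length at most $k$.

The lower bound is not caused by the fixed order in which an automaton reads its
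input.
We show that every $(\min,+)$ circuit for \wpath\ has size $\Omega(2.04^k)$
(Theorem~\ref{thm:circuit}).
These circuits are the standard model of pure dynamic
programming~\cite{JS,Jukna}.
They capture color coding~\cite{AYZ} and divide-and-color~\cite{Chen}, and they
are free to cut a path into pieces and build the pieces in any order.
The bound of Jerrum and Snir~\cite{JS} for the traveling salesman problem gives
the base $2$ in this model.
Nederlof's algorithm takes maxima in addition to minima and sums, and
Theorem~\ref{thm:circuit} shows that minima and sums alone cannot match its
running time.

Our starting point is the \kpath\ algorithm of Tsur~\cite{Tsur}, which builds on
the work of Zehavi~\cite{Zehavi15,Zehavi16}.
Tsur observed that separating the beginning of a path from its end only
approximately is much cheaper than separating them exactly, and that an
approximate separation is enough to keep the worst cases of two parts of a
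dynamic program from occurring together.
Our automaton applies this idea to three smaller automata that run side by side.
Our lower bounds use a similar trade-off in the opposite direction: we exempt a
short middle piece of the word from the separation, and gain more from this piece
than we lose.

We do not determine the optimal base, which now lies between $2.058$ and $3.33$.
We also note that our upper bound concerns size only.
The automaton uses families of colorings that are chosen at random, and we do not
derandomize this choice.

\begin{table}
\caption{Bounds on the size of automata for \kdistinct.}
\label{tab:results}
\centering
\begin{tabular}{lll}
\toprule
Reference & Lower bound & Upper bound\\
\midrule
Color coding~\cite{AYZ} & & $O^*({(2e)}^k)$\\
Ben-Basat et al.~\cite{BGZ} & $2^k$ & $O^*(4^{k+o(k)})$\\
Ben Basat~\cite{BenBasat} & & $O^*(3.918^k)$\\
This paper & $\Omega(2.058^k)$ & $O^*(3.33^k)$\\
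\bottomrule
\end{tabular}
\end{table}

\section{Preliminaries}

This section defines layered automata and $(\min,+)$ circuits, and states the
standard facts that we need.

Logarithms are in base 2.
We write $H(p_1,\ldots,p_r)=-\sum_i p_i\log p_i$ and $h(p)=H(p,1-p)$.
Recall that $2^{Mh(y/M)}/(M+1)\leq\binom{M}{y}\leq 2^{Mh(y/M)}$.
For all reals $M>0$, $0\leq y\leq M$, and $\lambda>0$, Gibbs' inequality gives
\begin{equation}\label{eq:gibbs}
M\cdot h(y/M)\leq M\log(1+\lambda)+y\log(1/\lambda).
\end{equation}

\begin{definition}
A \emph{layered automaton} of length $\ell$ is an automaton whose states are
partitioned into layers $0,\ldots,\ell$, such that every transition reads one
letter and goes from a layer to the next one.
Layer $0$ consists of the initial state, and layer $\ell$ consists of the only
accepting state.
\end{definition}

The \emph{union} of layered automata of the same length is obtained by
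identifying their initial states and identifying their accepting states.
It accepts the union of their languages.
The next lemma follows from independent sampling and the union bound.

\begin{lemma}\label{lem:cover}
Suppose that a random function on $[n]$ is good for each fixed word of $L(k,n)$
with probability at least $\gamma$.
Then there is a family of $O^*(1/\gamma)$ functions that contains a good function
for every word of $L(k,n)$.
\end{lemma}

\begin{definition}
A \emph{$(\min,+)$ circuit} over a finite set $E$ is an acyclic directed graph
with one output node.
Each node is either an input, which holds the weight of an element of $E$, or a
$\min$ gate or a $+$ gate with two incoming wires.
The size of the circuit is its number of nodes.
Each node $g$ \emph{produces} a family $X_g$ of multisets.
The input for an element $f$ produces $\{\{f\}\}$.
A $\min$ gate with children $g_1,g_2$ produces $X_{g_1}\cup X_{g_2}$, and a $+$
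gate produces $\{x_1+x_2\colon x_1\in X_{g_1},\,x_2\in X_{g_2}\}$.
\end{definition}

\begin{lemma}[Jerrum and Snir~\cite{JS}, see also~\cite{Jukna}]\label{lem:JS}
Let $\mathcal{P}$ be a family of subsets of $E$ that all have the same size.
If a $(\min,+)$ circuit computes the minimum weight of a member of $\mathcal{P}$
for all non-negative weights, then there is a circuit of no larger size whose
output produces exactly $\mathcal{P}$.
\end{lemma}

In the \wpath\ problem, $E$ is the edge set of the complete directed graph on
$[n]\cup\{s,t\}$, and $\mathcal{P}$ consists of the edge sets of the paths
$s,w_1,\ldots,w_k,t$ for $w\in L(k,n)$.
The product of this graph with a layered automaton for $L(k,n)$ gives a
$(\min,+)$ circuit for the problem, whose size exceeds that of the automaton by a
polynomial factor.

\section{Overview}

We first describe the upper bound informally.
In color coding, the automaton guesses a function from $[n]$ to a set of $Ck$
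colors, and checks that the letters of the word receive distinct colors.
A larger $C$ makes the guess cheaper and the check more expensive~\cite{HWZ}.
In the first half of the word, the automaton stores the colors that it has seen.
In the second half, it can instead store the colors that it is still going to
see.
Hence layer $j$ needs about $\binom{Ck}{\min(j,k-j)}$ states for each guess.
The best $C$ gives a total size of about $4.075^k$.
The same expression appears in Pratt's bound on Waring rank~\cite{Pratt}.

This size is reached only at the middle layer, and the exponent falls linearly on
both sides of it.
It is therefore useful to split the alphabet into classes, to run one such
automaton for each class, and to make these automata reach their middle layers at
different times.
Divide-and-color does this with an exact split, in which the first half of the
word belongs to one class and the second half to another.
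Guessing this split costs a factor of $2^k$, and the recursion gives the base
$4$.

Following Tsur, we ask only for an approximate split.
We use three classes.
Class 1 receives some of the letters of the first half, class 3 receives some of
the letters of the second half, and class 2 receives all other letters.
With our parameters, guessing the split costs about $2^{0.544k}$.
The three automata reach their middle layers after $0.2k$, $0.5k$, and $0.8k$
letters.
Moreover, the first automaton finishes, and forgets its guess, before the third
one starts.
As in~\cite{Zehavi15,Tsur}, the classes must be spread along the word in a
prescribed way.
In those papers this is achieved by reordering pieces of the path.
An automaton cannot reorder its input, so we prescribe the number of letters of
each class in each piece and include this requirement in the guess.

We now turn to the lower bound.
For a state $q$, let $F_q$ be the set of letters that can be read before reaching
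$q$.
On an accepting run, $F_q$ contains the letters that precede $q$ and none of the
letters that follow it.
A fixed set separates the two halves of a random word with probability at most
$2^{-k}$, which explains the known bound.

Write the word as $xyz$, where $y$ is a middle piece of length $\delta k$, and
consider the two states just before and just after $y$.
Their sets $A\subseteq B$ both separate $x$ from $z$.
This requirement alone gives only $2^{(1-\delta)k}$ states.
However, $A$ and $B$ must both contain about half of the alphabet, so
$B\setminus A$ is small, and all the letters of $y$ lie in it.
Therefore, even after $x$ and $z$ are fixed, many pairs $(A,B)$ are needed to
serve all choices of $y$.
We gain a factor of $2^{\Omega(\delta\log(1/\delta))k}$, which exceeds the loss
of $2^{\delta k}$ when $\delta$ is small.

\section{The automaton}

In this section we construct the automaton and bound its size.
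For an integer constant $C\geq 2$ and $0\leq\tau\leq 1$, define
\begin{align*}
\eta(C) &= \log e+(C-1)\log(1-1/C),\\
\phi_C(\tau) &= \eta(C)+C\cdot h\left(\frac{\min(\tau,1-\tau)}{C}\right).
\end{align*}
The function $\phi_C$ is continuous and positive, and
$\phi_C(\tau)=\phi_C(1-\tau)$.

\subsection{Automaton for a single class}

We begin with a small alphabet.
The switch from past colors to future colors is spread over several steps in
order to keep the number of transitions small.

\begin{lemma}\label{lem:small}
Let $\ell$ be even and let $M=C\ell$.
There is a layered automaton for $L(\ell,M)$ in which layer $j$ has at most
$2^{o(\ell)}\binom{M}{\min(j,\ell-j)}$ states, and every state has at most
$2^{o(\ell)}$ outgoing transitions.
\end{lemma}
\begin{proof}
Let $r=\lceil\sqrt{\ell}\rceil$.
We may assume that $\ell$ is large, so $r\leq\ell/2$.
Arrange $[M]$ on a cycle, and call a set of consecutive elements an \emph{arc}.
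The sets $\emptyset$ and $[M]$ are also arcs.
Layer $0$ consists of $\emptyset$ and layer $\ell$ consists of $[M]$.
For $0<j<\ell$, layer $j$ consists of all sets $X\subseteq[M]$ that differ from
some arc in at most $\min(j,\ell-j)+2r$ elements.
There is a transition on the letter $a$ from $X$ to a set $X'$ of the next layer
if
\[ a\notin X,\qquad X\cup\{a\}\subseteq X',\qquad
|X'\setminus X|\leq\lceil M/r\rceil+1. \]
Layer $j$ has at most $M^{O(r)}\binom{M}{\min(j,\ell-j)}$ states, and a state has
$M^{O(M/r)}$ outgoing transitions, as required.
The first two conditions ensure that an accepted word has no repeated letter.

Now let $w\in L(\ell,M)$.
Give the value $-1$ to the letters in the first half of $w$, the value $+1$ to
the letters in the second half, and the value $0$ to all other elements of $[M]$.
The values sum to $0$.
As in the cycle lemma~\cite{DM}, there is a point of the cycle such that every
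arc that starts at this point has sum at most $0$: take the point that follows a
prefix of $[M]$ of maximum sum.
Choose arcs $D_0\subseteq\cdots\subseteq D_\ell$ that start at this point, such
that $D_j=\emptyset$ for $j\leq\ell/2$, $D_j=[M]$ for $j\geq\ell/2+r$, and
$|D_j\setminus D_{j-1}|\leq\lceil M/r\rceil$ for all $j$.
Define
\[ X_j=\{w_1,\ldots,w_j\}\cup(D_j\setminus\{w_{j+1},\ldots,w_\ell\}). \]
Then $X_0=\emptyset$, $X_\ell=[M]$, $w_j\notin X_{j-1}$, and
\[ X_{j-1}\cup\{w_j\}\subseteq X_j\subseteq
X_{j-1}\cup\{w_j\}\cup(D_j\setminus D_{j-1}). \]

It remains to check that $X_j$ belongs to layer $j$.
The number of elements in which $X_j$ differs from $D_j$ is
\[ |\{w_1,\ldots,w_j\}\setminus D_j|+|\{w_{j+1},\ldots,w_\ell\}\cap D_j|. \]
This equals $j$ for $j\leq\ell/2$, and it equals $\ell-j$ for $j\ge\ell/2+r$.
For the remaining $j$, it is at most $r$ plus
\[ |\{w_1,\ldots,w_{\ell/2}\}\setminus D_j|+
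|\{w_{\ell/2+1},\ldots,w_\ell\}\cap D_j|. \]
The last expression is $\ell/2$ plus the sum of the values in $D_j$.
Hence the difference is at most $\ell/2+r\leq\ell-j+2r$.
\end{proof}

\begin{lemma}\label{lem:class}
For even $\ell\leq n$, there is a layered automaton for $L(\ell,n)$ in which, for
every $j$, the number of states in layer $j$ and the number of transitions that
enter this layer are $O^*(2^{\ell\phi_C(j/\ell)+o(\ell)})$.
\end{lemma}
\begin{proof}
Let $M=C\ell$.
By Stirling's formula, a uniformly random function from $[n]$ to $[M]$ is
injective on $\ell$ given letters with probability
\[ \frac{M!}{(M-\ell)!\,M^\ell}=2^{-\ell\eta(C)-o(\ell)}. \]
By Lemma~\ref{lem:cover}, there is a family of $O^*(2^{\ell\eta(C)+o(\ell)})$
functions that contains, for every word of $L(\ell,n)$, a function that is
injective on its letters.
For each function $f$ in the family, take a copy of the automaton of
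Lemma~\ref{lem:small}, and replace every transition on a letter $c$ by
transitions on all letters of $f^{-1}(c)$.
The union of these automata accepts exactly $L(\ell,n)$.
The bound on the states follows from Lemma~\ref{lem:small}.
So does the bound on the transitions, since
$\phi_C((j-1)/\ell)=\phi_C(j/\ell)+o(1)$ uniformly in $j$.
\end{proof}

\subsection{Automaton for {\mdseries\kdistinct}}\label{sec:main}

Assume for now that $k=100u^2$ for an integer $u$.
Cut the positions of the word into $10u$ consecutive \emph{pieces} of length
$10u$.
A sequence in $\{1,2,3\}^k$ is \emph{valid} if the number of times that each
class appears in each piece is as follows.
\begin{center}
\begin{tabular}{lccc}
\toprule
Pieces & Class 1 & Class 2 & Class 3\\
\midrule
$1,\ldots,3u$ & $6u$ & $4u$ & $0$\\
$3u+1,\ldots,5u$ & $3u$ & $7u$ & $0$\\
$5u+1,\ldots,7u$ & $0$ & $7u$ & $3u$\\
$7u+1,\ldots,10u$ & $0$ & $4u$ & $6u$\\
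\bottomrule
\end{tabular}
\end{center}
In a valid sequence, the classes appear $\ell_1=0.24k$, $\ell_2=0.52k$, and
$\ell_3=0.24k$ times, and these numbers are even.
A triple $(j_1,j_2,j_3)$ is \emph{feasible} if some prefix of a valid sequence
contains class $i$ exactly $j_i$ times for $i=1,2,3$.

A function $\chi\colon[n]\to\{1,2,3\}$ is \emph{good} for a word $w$ if
$\chi(w_1),\ldots,\chi(w_k)$ is valid.
Choose the values of $\chi$ independently, with probabilities $0.24$, $0.52$, and
$0.24$.
Then $\chi$ is good for a fixed $w\in L(k,n)$ with probability
\[ 0.24^{0.48k}\cdot 0.52^{0.52k}\cdot
\binom{10u}{4u}^{6u}\binom{10u}{3u}^{4u}=2^{-Ik-o(k)}, \]
where
\[ I=H(0.24,0.52,0.24)-0.6\,h(0.4)-0.4\,h(0.3). \]
By Lemma~\ref{lem:cover}, there is a family $\mathcal{F}$ of $O^*(2^{Ik+o(k)})$
functions that contains a good function for every word of $L(k,n)$.

Let $\mathcal{A}_i$ be the automaton of Lemma~\ref{lem:class} for $L(\ell_i,n)$,
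where we take $C=3$ for $i=1,3$ and $C=2$ for $i=2$.
For each $\chi\in\mathcal{F}$, define a layered automaton $\mathcal{A}_\chi$ as
follows.
\begin{enumerate}
\item
The states are the triples $(q_1,q_2,q_3)$ such that $q_i$ is a state in some
layer $j_i$ of $\mathcal{A}_i$, and $(j_1,j_2,j_3)$ is feasible.
Such a state is in layer $j_1+j_2+j_3$.
\item
On the letter $a$, the component $q_{\chi(a)}$ makes a transition of
$\mathcal{A}_{\chi(a)}$ on $a$, and the other two components do not change.
The transition exists only if the new triple of layers is feasible.
\end{enumerate}
Our automaton is the union of $\mathcal{A}_\chi$ over all $\chi\in\mathcal{F}$.

Equal letters are sent to the same component, so $\mathcal{A}_\chi$ accepts only
words of $L(k,n)$.
Conversely, if $w\in L(k,n)$ and $\chi$ is good for $w$, then each
$\mathcal{A}_i$ accepts the subword of the letters of class $i$, and all the
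triples of layers along the way are feasible.
Thus the union accepts exactly $L(k,n)$.

\subsection{Analysis}

\begin{theorem}\label{thm:upper}
There is an automaton for $L(k,n)$ of size $O^*(3.33^k)$.
\end{theorem}
\begin{proof}
First let $k=100u^2$, and consider the automaton of Section~\ref{sec:main}.
Define
\[ \xi(\tau)=\begin{cases}
0.6\tau & \text{if } 0\leq\tau\leq 0.3,\\
0.18+0.3(\tau-0.3) & \text{if } 0.3\leq\tau\leq 0.5.
\end{cases} \]
Fix a feasible triple with $j_1+j_2+j_3=\tau k$, and suppose that $\tau\leq 1/2$.
Then $j_3=0$ and $|j_1-\xi(\tau)k|\leq 10u=o(k)$.
The third component has only one possible state, and it does not move in a
transition that enters this triple of layers.
By Lemma~\ref{lem:class} and the continuity of $\phi_C$, the number of states
with this triple of layers and the number of transitions that enter them, summed
over all $\chi\in\mathcal{F}$, are $O^*(2^{Y(\tau)k+o(k)})$, where
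\[ Y(\tau)=I+0.24\,\phi_3\left(\frac{\xi(\tau)}{0.24}\right)
+0.52\,\phi_2\left(\frac{\tau-\xi(\tau)}{0.52}\right). \]
If $\tau>1/2$, then the first component is in its only accepting state, both
before and after a transition that enters the triple.
The table of Section~\ref{sec:main} is unchanged by reversing the word and
exchanging classes 1 and 3, so we get the same bound with $Y(1-\tau)$.
There are $O(k^3)$ triples, so it suffices to bound $Y$ on $[0,1/2]$.

Let $x=\tau-\xi(\tau)$ and $d=\min(\xi(\tau),0.24-\xi(\tau))$.
Since $x\leq 0.26$, we have $Y(\tau)=Y_0+G(\tau)$, where
\begin{align*}
Y_0&=I+0.24\,\eta(3)+0.52\,\eta(2)<0.8395,\\
G(\tau)&=1.04\,h(x/1.04)+0.72\,h(d/0.72).
\end{align*}
If $\tau\leq 0.3$, then $x=0.4\tau$ and $d\leq 0.24-0.6\tau$, so
$3x+2d\leq 0.48$.
Applying~\eqref{eq:gibbs} to the two terms with $\lambda=1/8$ and $\lambda=1/4$
gives
\[ G(\tau)\leq 1.04\log\tfrac98+0.72\log\tfrac54+0.48<0.8886. \]
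If $\tau\geq 0.3$, then $x=0.12+0.7(\tau-0.3)$ and $d=0.06-0.3(\tau-0.3)$, so
$3x+7d=0.78$.
Let $\theta=5/8$.
Applying~\eqref{eq:gibbs} with $\lambda=\theta^3$ and $\lambda=\theta^7$ gives
\[ G(\tau)\leq 1.04\log(1+\theta^3)+0.72\log(1+\theta^7)+0.78\log(1/\theta)
<0.8947. \]
Therefore $Y(\tau)<1.7342$ for all $\tau\leq 1/2$, while $\log 3.33>1.7355$.

For general $k$, let $k'=k+O(\sqrt{k})$ be the smallest number of the form
$100u^2$ that is at least $k$.
Build the automaton for $L(k',n+k')$ and remove the states that lie on no
accepting run.
Then remove the layers after layer $k$ and the transitions on letters outside
$[n]$, and make the states of layer $k$ accepting.
Every word of $L(k,n)$ is a prefix of a word of $L(k',n+k')$, so the result
accepts exactly $L(k,n)$.
\end{proof}

If we make all the remaining states accepting in the last step, we obtain the
repetition-free words of length at most $k$.

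\section{The lower bounds}

Both lower bounds follow from one inequality for families of sets, which we prove
first.

\subsection{Cutting words by nested sets}

Fix integers $k_1,k_3\geq 1$ and $k_2\geq 0$ with $k_1+k_2+k_3=k$.
Write each word of $[n]^k$ as $xyz$, where $x$, $y$, and $z$ have lengths $k_1$,
$k_2$, and $k_3$.

\begin{definition}
A pair of sets $A\subseteq B\subseteq[n]$ \emph{cuts} the word $xyz$ if the
letters of $x$ are in $A$, the letters of $y$ are in $B\setminus A$, and the
letters of $z$ are not in $B$.
\end{definition}

\begin{lemma}\label{lem:cut}
Let $\mathcal{S}$ be a family of subsets of $[n]$, and suppose that a $\gamma$
fraction of the words of $[n]^k$ are cut by some pair of sets from $\mathcal{S}$.
Then $|\mathcal{S}|\geq\gamma/\sqrt{K}$, where
\[ K=\max_{0\leq\alpha\leq\beta\leq 1}
{(\alpha\beta)}^{k_1}{(\beta-\alpha)}^{k_2}
{\bigl((1-\alpha)(1-\beta)\bigr)}^{k_3}. \]
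\end{lemma}
\begin{proof}
The sets $\emptyset$ and $[n]$ do not belong to any pair that cuts a word, so we
may remove them from $\mathcal{S}$.
Give a set $A$ of size $\alpha n$ the weight
$\omega(A)=\alpha^{-k_1}{(1-\alpha)}^{-k_3}$.
Let $\mathcal{S}(x,z)$ consist of the sets of $\mathcal{S}$ that contain all
letters of $x$ and no letter of $z$, and let $W(x,z)$ be their total weight.
For uniformly random $x$ and $z$, a set $A$ is in $\mathcal{S}(x,z)$ with
probability $1/\omega(A)$.
Hence $\mathbb{E}[W(x,z)]=|\mathcal{S}|$.

Fix $x$ and $z$, and let $\gamma(x,z)$ be the fraction of the words $y$ for which
$xyz$ is cut by some pair.
Both sets of such a pair are in $\mathcal{S}(x,z)$.
If their sizes are $\alpha n$ and $\beta n$, then the pair $(A,B)$ serves a
fraction ${(\beta-\alpha)}^{k_2}\leq K\omega(A)\omega(B)$ of the words $y$.
Summing over all pairs gives $\gamma(x,z)\leq K\cdot W(x,z)^2$.
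Since $\gamma(x,z)\leq 1$, we conclude that
\[ \gamma=\mathbb{E}[\gamma(x,z)]\leq\mathbb{E}\bigl[\sqrt{\gamma(x,z)}\bigr]
\leq\sqrt{K}\cdot\mathbb{E}[W(x,z)]=\sqrt{K}\cdot|\mathcal{S}|. \qedhere \]
\end{proof}

The lemma remains true if the three parts occupy any three fixed sets of
positions, since permuting the positions preserves the uniform distribution.
Note also that for $n\geq k^2$, at least half of the words of $[n]^k$ belong to
$L(k,n)$.

\subsection{Lower bound for automata}

\begin{theorem}\label{thm:lower}
Let $n\geq k^2$.
An automaton that accepts every word of $L(k,n)$, and accepts no word with a
repeated letter, has
$\Omega\bigl({(2+\sqrt5)}^{k/2}/\sqrt{k}\bigr)=\Omega(2.058^k)$ states.
\end{theorem}
\begin{proof}
For a state $q$, let $F_q$ be the set of letters that appear in some word that
leads from an initial state to $q$.
Let $\mathcal{S}$ be the family of these sets.
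Consider an accepting run on $w\in L(k,n)$, and let $q$ be its state after $i$
letters.
Then $w_1,\ldots,w_i\in F_q$.
No later letter of $w$ is in $F_q$.
Otherwise, a word that leads to $q$ and contains this letter, followed by
$w_{i+1}\cdots w_k$, would be an accepted word with a repeated letter.
In addition, $F_q\subseteq F_{q'}$ for every later state $q'$ of the run.
It follows that for every choice of $k_1,k_2,k_3$, each word of $L(k,n)$ is cut
by a pair from $\mathcal{S}$.
The same is true for its prefixes, so we may assume that $k$ is even.

Take $k_2=2b$ and $k_1=k_3=k/2-b$, where $0\leq b<k/2$.
For $\Delta=\beta-\alpha$, the inequality of arithmetic and geometric means gives
$\alpha(1-\beta)\leq{(1-\Delta)}^2/4$ and $\beta(1-\alpha)\leq{(1+\Delta)}^2/4$.
Therefore,
\[ K\leq\max_{0\leq\Delta\leq 1}
\frac{{(1-\Delta^2)}^{k-2b}{(\Delta^2)}^{b}}{4^{k-2b}}
\leq\frac{1}{4^{k-2b}\binom{k-b}{b}}, \]
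where the second inequality holds because
$\binom{k-b}{b}{(\Delta^2)}^b{(1-\Delta^2)}^{k-2b}$ is a probability.

Let $U_k=\sum_{0\leq b\leq k/2}4^{k-2b}\binom{k-b}{b}$.
Then $U_0=1$, $U_1=4$, and Pascal's identity gives $U_k=4U_{k-1}+U_{k-2}$.
By induction, $U_k\geq{(2+\sqrt5)}^{k-1}$.
Choose $b$ that gives the largest term of the sum.
It is not $b=k/2$, since that term equals $1$.
For this $b$ we have $1/K\geq U_k/(k/2+1)$, and Lemma~\ref{lem:cut} with
$\gamma\geq 1/2$ completes the proof.
\end{proof}

\subsection{Lower bound for circuits}

A circuit has two advantages over an automaton.
It can choose which positions of the path to handle first, and it can join two
large parts of the path in one step.
We show that the first advantage saves only a factor of $2^{o(k)}$, and that the
second one is expensive in itself.

\begin{theorem}\label{thm:circuit}
For $n\geq k^2$, every $(\min,+)$ circuit for \wpath\ has size $\Omega(2.04^k)$.
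\end{theorem}
\begin{proof}
Let $S$ be the size of the circuit.
We may assume that $k$ is large and that $S\leq 3^k$.
By Lemma~\ref{lem:JS}, we may also assume that the output produces exactly the
paths of $\mathcal{P}$.
For each $w\in L(k,n)$, let $\pi_w$ be its path, and fix a \emph{derivation} of
$\pi_w$.
This is a tree that starts at the output, continues to one child of each $\min$
gate and to both children of each $+$ gate, and has the edges of $\pi_w$ at its
leaves.
A node $g$ of the derivation contributes a part $x\in X_g$ of $\pi_w$, and
\begin{equation}\label{eq:exchange}
\pi_w-x+x'\in\mathcal{P}\qquad\text{for every } x'\in X_g.
\end{equation}

Let $F_g$ be the set of vertices of $[n]$ that are incident to an edge of some
member of $X_g$.
For a node $g$ with part $x$ in the derivation of $\pi_w$, the following hold.
\begin{enumerate}
\item\label{prop:member}
A letter of $w$ is in $F_g$ if and only if it is incident to an edge of $x$.
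Indeed, a letter that is not incident to $x$ has two edges in $\pi_w-x$, so
by~\eqref{eq:exchange} it is not incident to any $x'\in X_g$.
\item\label{prop:ends}
The set $T_g$ of vertices of $[n]$ that are incident to exactly one edge of $x$
depends only on $g$.
Indeed, these are the vertices of $[n]$ whose in-degree and out-degree in $x$
differ, and by~\eqref{eq:exchange} this difference is the same for all members of
$X_g$.
\item\label{prop:nested}
If $g$ is a child of $g'$, then $F_g\subseteq F_{g'}$.
\end{enumerate}

Let $r=\lceil 3k/\log k\rceil$.
Call a word of $L(k,n)$ \emph{regular} if $|T_g|<r$ for every node $g$ of its
derivation.
A uniformly random word contains $r$ given letters with probability at most
${(k/n)}^r\leq 8^{-k}$.
By property~\ref{prop:ends} and the union bound, at least a fraction
$1/2-{(3/8)}^k\geq 1/4$ of the words of $[n]^k$ are regular.
In the derivation of a regular word, the part of a node $g$ consists of at most
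$r$ subpaths.
By property~\ref{prop:member}, the positions of the letters that are in $F_g$
form at most $r$ intervals.
Since $r=o(k)$, there are $2^{o(k)}$ such sets of positions.

Fix a regular word $w$, and define the \emph{load} of a node $g$ of its
derivation to be the fraction of the letters of $w$ that are in $F_g$.
Walk down the derivation from the output, always moving to a child of largest
load.
The load starts at $1$ and ends at most at $2/k$.
It never increases, and by property~\ref{prop:member} a step reduces it by a
factor of at most $2$.
For $\sigma\in\{0.43,0.5\}$, let $g_\sigma$ be the first node of the walk whose
load is at most $\sigma$.
We assign to $w$ a pair of nested sets, as follows.
\begin{itemize}
\item
If for some $\sigma$ the load of $g_\sigma$ is less than $\sigma-0.006$, we fix
such a $\sigma$ and assign the pair $(F_{g_\sigma},F_{g'})$, where $g'$ is the
node before $g_\sigma$ on the walk.
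We say that $w$ \emph{jumps}.
\item
Otherwise, we assign the pair $(F_{g_{0.43}},F_{g_{0.5}})$.
\end{itemize}
The pair $(A,B)$ of $w$ partitions the positions of $w$ into those with letters
in $A$, in $B\setminus A$, and outside $B$.
There are $2^{o(k)}$ possible partitions.
Hence there is a set of regular words, which forms a fraction $\gamma=2^{-o(k)}$
of $[n]^k$, that have the same partition and either all jump or all do not.
Let $k_i=\kappa_i k$, for $i=1,2,3$, be the sizes of the parts of this partition.

Suppose that the words jump.
Each of their pairs corresponds to a wire of the circuit, so there are at most
$2S$ pairs.
A pair of sets of sizes $\alpha n$ and $\beta n$ cuts a fraction
$\alpha^{k_1}{(\beta-\alpha)}^{k_2}{(1-\beta)}^{k_3}\leq
2^{-kH(\kappa_1,\kappa_2,\kappa_3)}$ of all words.
Therefore $S\geq 2^{kH(\kappa_1,\kappa_2,\kappa_3)-o(k)}$.
For some $\sigma\in\{0.43,0.5\}$ we have
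\[ \kappa_1\leq\sigma-0.006\qquad\text{and}\qquad
\sigma\leq\kappa_1+\kappa_2\leq 2\kappa_1. \]
These inequalities define a triangle.
The entropy is concave, and it exceeds $1.03$ at the vertices of both triangles
(see the appendix).
Thus $S\geq 2^{1.03k-o(k)}$.

Now suppose that the words do not jump.
Then $0.424\leq\kappa_1\leq 0.43$ and $0.5\leq\kappa_3\leq 0.506$.
We apply Lemma~\ref{lem:cut} to the family of all sets $F_g$.
To bound $K$, let $\mu=(\alpha+\beta)/2$ and $\Delta=\beta-\alpha$, where we may
assume that $0<\mu<1$.
We have
\[ \alpha\beta\leq\mu^2e^{-\Delta^2/(4\mu^2)}\qquad\text{and}\qquad
(1-\alpha)(1-\beta)\leq{(1-\mu)}^2e^{-\Delta^2/(4{(1-\mu)}^2)}. \]
Since $k_3\geq k_1$ and $\mu^{-2}+{(1-\mu)}^{-2}\geq 8$, it follows that
\[ K\leq\max_{\mu}\mu^{2k_1}{(1-\mu)}^{2k_3}\cdot
\max_{\Delta}\Delta^{k_2}e^{-2k_1\Delta^2}. \]
The maxima are attained at $\mu=k_1/(k_1+k_3)$ and $\Delta^2=k_2/(4k_1)$.
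Hence $S\geq 2^{k\psi(\kappa_1,\kappa_3)-o(k)}$, where
\[ \psi(\kappa_1,\kappa_3)=
(\kappa_1+\kappa_3)\,h\left(\frac{\kappa_1}{\kappa_1+\kappa_3}\right)
+\frac{\kappa_2}{4}\log\frac{4e\kappa_1}{\kappa_2}
\]
and $\kappa_2=1-\kappa_1-\kappa_3$.
Both terms are perspectives of concave functions, composed with affine maps, so
$\psi$ is concave.
It exceeds $1.03$ at the four corners of the rectangle of possible values (see
the appendix).
Thus $S\geq 2^{1.03k-o(k)}$ in this case as well.
The theorem follows, since $\log 2.04<1.029$.
\end{proof}

\appendix

\section{Computation of the constants}

The proof of Theorem~\ref{thm:upper} uses the following values, rounded to five
decimal places.
\begin{align*}
H(0.24,0.52,0.24)&\approx 1.47885, & h(0.4)&\approx 0.97095,
 & h(0.3)&\approx 0.88129,\\
I&\approx 0.54376, & \eta(2)&\approx 0.44270, & \eta(3)&\approx 0.27277,\\
\log(1+\theta^3)&\approx 0.31515, & \log(1+\theta^7)&\approx 0.05277,
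 & \log(1/\theta)&\approx 0.67807.
\end{align*}
They give $Y_0\approx 0.8394$, and the two bounds on $G$ are approximately
$0.8885$ and $0.8946$.
The parameters of the automaton were chosen so that these bounds are easy to
check, and they are not optimal.

The proof of Theorem~\ref{thm:circuit} uses the following values, rounded down.
The left table lists the vertices of the two triangles, and the right table lists
the corners of the rectangle.
\begin{center}
\begin{tabular}[t]{llll}
\toprule
$\sigma$ & $\kappa_1$ & $\kappa_2$ & $H(\kappa_1,\kappa_2,\kappa_3)$\\
\midrule
$0.43$ & $0.215$ & $0.215$ & $1.41$\\
$0.43$ & $0.424$ & $0.006$ & $1.031$\\
$0.43$ & $0.424$ & $0.424$ & $1.46$\\
$0.5$ & $0.25$ & $0.25$ & $1.5$\\
$0.5$ & $0.494$ & $0.006$ & $1.046$\\
$0.5$ & $0.494$ & $0.494$ & $1.081$\\
\bottomrule
\end{tabular}
\qquad
\begin{tabular}[t]{lll}
\toprule
$\kappa_1$ & $\kappa_3$ & $\psi(\kappa_1,\kappa_3)$\\
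\midrule
$0.424$ & $0.5$ & $1.0319$\\
$0.43$ & $0.5$ & $1.0322$\\
$0.424$ & $0.506$ & $1.0304$\\
$0.43$ & $0.506$ & $1.0305$\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
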